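\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{Laplacian Fractional Revival on Arbitrary Sets of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the characterization of Laplacian fractional revival from pairs of vertices to sets of any size. For a pair, the eigenvalues involved are known to be integers. For a set of $k\ge2$ vertices, we show that they have algebraic degree at most $k-1$, and that this is optimal for every $k$. Our characterization is linear in the set, which yields a polynomial time algorithm that finds all sets with fractional revival, at all times. We then study joins and graphs with cut vertices. In a tree other than a star, a nontrivial set with fractional revival must be a single vertex or the complement of one. Except in $K_2$ and $P_3$, two vertices with proper fractional revival lie on a common cycle, and the only cacti with such a pair are $K_2$, $P_3$, $C_4$ and $C_6$.
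\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a connected graph on $n$ vertices with Laplacian matrix $L$. The Laplacian quantum walk on $X$ is the family of unitary matrices
\[U(t)=\exp(itL).\]
A set $K$ of vertices has \textsl{Laplacian fractional revival}, or \textsl{LaFR}, at time $\tau$ if every state supported on $K$ is again supported on $K$ at time $\tau$. The revival is \textsl{proper} if the block of $U(\tau)$ indexed by $K$ is not diagonal.

The case $\abs{K}=2$ was settled by Chan, Johnson, Liu, Schmidt, Yin and Zhan \cite{LaFR}. Their main theorem says that proper LaFR occurs on a pair exactly when the two vertices are strongly cospectral, their eigenvalue support consists of integers, and a divisibility condition holds. They deduced that the phenomenon is decidable in polynomial time, that no tree other than $K_2$ and $P_3$ has it, and that a graph of odd prime order with it is a double cone. The first two of these extend work of Coutinho and Godsil \cite{PolyTime} and of Coutinho and Liu \cite{LaPST} on perfect state transfer.

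Less is known for larger sets. Chan et al.\ \cite{Fund}, building on Godsil \cite{Real}, characterized fractional revival on a given set by a ratio condition. For any integer Hamiltonian, the relevant differences of eigenvalues are then integer multiples of one square root $\sqrt\Delta$. Brown, Martin and Wright \cite{GST} studied the structure of these sets as a case of group state transfer. These results give no way of searching through the $2^n$ subsets, and they do not say which sets can occur in a tree.

In this paper, we characterize LaFR on sets of every size (Theorem \ref{thm:char}). We show that $\Delta=1$ for the Laplacian, that the minimum period is $2\pi/g$ for an integer $g\le n$, and that the eigenvalues in the support of a set of $k\ge2$ vertices have degree at most $k-1$ over $\QQ$. For $k=2$ this is the theorem of \cite{LaFR}. The degree bound is attained for every $k$ (Theorem \ref{thm:sharp}). The characterization also takes the form of a linear system over $\ZZ$, from which we find every set with LaFR, at every time, in polynomial time (Theorem \ref{thm:poly}). The same method works for the adjacency matrix.

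We then extend the structural results of \cite{LaFR} to all sets. A graph of prime order has LaFR on a nontrivial set if and only if it is a join (Theorem \ref{thm:prime}). In a tree other than a star, the only possible nontrivial sets are one particular vertex and its complement (Theorem \ref{thm:tree}). This follows from a theorem on cut vertices in arbitrary graphs (Theorem \ref{thm:single}). For pairs we go beyond trees: except in $K_2$ and $P_3$, the two vertices lie on a common cycle (Theorem \ref{thm:cycle}), and only four cacti have such a pair (Theorem \ref{thm:cactus}).

Two questions remain open. We do not characterize the weaker phenomenon in which a single column of $U(\tau)$ is supported on a given set of three or more vertices. Also, while we reduce LaFR on trees to the existence of a periodic vertex, we do not list the trees that have one.

\section{The Laplacian matrix}
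Throughout, $X$ is a connected simple graph with vertex set $V$ and $n\ge2$ vertices. We write the spectral decomposition of its Laplacian matrix as
\[L=\sum_r\mu_rF_r,\qquad \mu_0=0,\quad F_0=\frac1nJ.\]
All eigenvalues lie in $[0,n]$, and $n$ is an eigenvalue if and only if the complement $\comp{X}$ is disconnected, that is, $X$ is a \textsl{join} \cite[Ch.~13]{AGT}. The \textsl{eigenvalue support} of a vector $x$ is
\[\Phi(x)=\{\mu_r:F_rx\ne0\},\]
and we put $\Phi_a=\Phi(e_a)$. For $K\subseteq V$, we let $\one_K$ be the characteristic vector of $K$, and $D_K=\diag(\one_K)$.

The first lemma is standard for vertex states, and we need it for all rational vectors.

\begin{lemma}\label{lem:rational}
Let $x$ be a rational vector.
\begin{enumerate}[(i)]
\item $\Phi(x)$ is closed under algebraic conjugation.
\item If $x$ is not constant and $U(\tau)x=x$ for some $\tau>0$, then $\Phi(x)\subseteq\ZZ$ and $\tau\in2\pi\QQ$.
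\end{enumerate}
\end{lemma}
\begin{proof}
An automorphism $\Psi$ of $\comp{\QQ}$ permutes the eigenvalues of $L$, and sends $F_r$ to the idempotent for $\Psi(\mu_r)$. This gives (i).

In (ii), we have $\tau\Phi(x)\subseteq2\pi\ZZ$, and $\Phi(x)$ contains some $\mu\ne0$. For any such $\mu$ and any $\Psi$, part (i) shows that $\Psi(\mu)=q\mu$ with $q$ a positive rational number. The numbers $\Psi^j(\mu)=q^j\mu$ form a finite set, so $q=1$. Thus $\mu$ is a rational algebraic integer, and both claims follow.
\end{proof}

Given a vertex $v$ and a component $Q$ of $X\setminus v$, let $\theta_Q$ be the least eigenvalue of the principal submatrix $L[Q]$. By the Perron--Frobenius theorem, it is simple and has a positive eigenvector $\varphi_Q$, which we extend by zero to $V$. A vertex is \textsl{dominating} if it is adjacent to all other vertices.

\begin{lemma}\label{lem:perron}
There is a constant $c_Q>0$ with $L\varphi_Q=\theta_Q\varphi_Q-c_Qe_v$. Moreover, $0<\theta_Q\le1$, and $\theta_Q=1$ if and only if $v$ is adjacent to every vertex of $Q$.
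\end{lemma}
\begin{proof}
The identity holds with $c_Q$ equal to the sum of $\varphi_Q$ over the neighbors of $v$. Multiplying it by $\one^T$ gives $\theta_Q=c_Q/(\one^T\varphi_Q)$.
\end{proof}

\section{Laplacian fractional revival on sets}
Since $U(\tau)$ is symmetric, a set $K$ has LaFR at time $\tau>0$ if and only if $U(\tau)$ commutes with $D_K$. In this case we also say that $K$ is \textsl{periodic} at time $\tau$. A set is \textsl{periodic} if it is periodic at some positive time, and \textsl{nontrivial} if it is neither $\emptyset$ nor $V$. As $0\in\Phi_a$, a vertex $a$ is periodic at time $\tau$ if and only if $\tau\Phi_a\subseteq2\pi\ZZ$. By Lemma \ref{lem:rational}, it is periodic if and only if $\Phi_a\subseteq\ZZ$.

Form a graph on $V$ by joining $u$ to $v$ when $U(\tau)_{uv}\ne0$, and let $\Pi(\tau)$ be the partition of $V$ into its components. The sets that are periodic at time $\tau$ are precisely the unions of cells of $\Pi(\tau)$.

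In \cite{LaFR}, fractional revival is defined by asking that $U(\tau)e_a$ be supported on $\{a,b\}$. The next lemma shows that this form of the definition also extends to sets.

\begin{lemma}
Let $S\subset V$ and $b\notin S$. If $U(\tau)e_a$ is supported on $S\cup\{b\}$ for every $a\in S$, then $S$ or $S\cup\{b\}$ is periodic at time $\tau$.
\end{lemma}
\begin{proof}
Let $a\in S$ and $w\notin S\cup\{b\}$. By symmetry, column $w$ of $U(\tau)$ vanishes on $S$. As it is orthogonal to column $a$, we get $U(\tau)_{ba}U(\tau)_{bw}=0$. So either $U(\tau)_{ba}=0$ for all such $a$, or $U(\tau)_{bw}=0$ for all such $w$.
\end{proof}

For pairs, all eigenvalues in the support are integers. This already fails for three vertices.

\begin{example}
Take $K=\{u_1,u_2,u_3\}$ and three further sets $V_1,V_2,V_3$ of size $7$. Join $u_j$ to all of $V_j$. Put a $5$-regular bipartite graph between $V_1$ and $V_2$, and a perfect matching between $V_2$ and $V_3$. The path with edge weights $5$ and $1$ has Laplacian eigenvalues $0$ and $6\pm\sqrt{21}$. Let $y$ be an eigenvector of this path with eigenvalue $\lambda$. On the vectors equal to $py_j$ at $u_j$ and to $qy_j$ on $V_j$, the matrix $L$ acts on $(p,q)^T$ as
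\[\pmat{7&-7\\-1&1+\lambda}.\]
Its eigenvalues are $0$ and $8$ when $\lambda=0$, and otherwise they are $(1+\lambda)/2$ and $(15+\lambda)/2$. So $U(2\pi)$ is a scalar on each of these three planes, and $K$ is periodic at time $2\pi$, although its support contains $(7\pm\sqrt{21})/2$.
\end{example}

\section{Characterization}
For an $n\times n$ matrix $M$, define
\[\ad(M)=LM-ML,\qquad \Delta(M)=\{\mu_r-\mu_s:F_rMF_s\ne0\}.\]
For a positive integer $h$, define the integer polynomial
\[p_h(z)=\prod_{j\in\ZZ,\ \abs{j}\le n/h}(z-jh).\]
Part (i) of the following lemma is due to Godsil \cite{Real}. Part (ii) removes the eigenvalues from it.

\begin{lemma}\label{lem:ad}
Let $M$ be an $n\times n$ matrix.
\begin{enumerate}[(i)]
\item $M$ commutes with $U(\tau)$ if and only if $\tau\Delta(M)\subseteq2\pi\ZZ$.
\item $M$ commutes with $U(2\pi/h)$ if and only if $p_h(\ad)(M)=0$.
\end{enumerate}
\end{lemma}
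\begin{proof}
The non-zero matrices $F_rMF_s$ are linearly independent, and
\begin{align*}
U(\tau)MU(-\tau)&=\sum_{r,s}e^{i\tau(\mu_r-\mu_s)}F_rMF_s,\\
p_h(\ad)(M)&=\sum_{r,s}p_h(\mu_r-\mu_s)F_rMF_s.
\end{align*}
The first identity gives (i). Since $\Delta(M)\subseteq[-n,n]$, the second shows that $p_h(\ad)(M)=0$ if and only if $\Delta(M)\subseteq h\ZZ$.
\end{proof}

For a coset $C$ of $\ZZ$ in $\RR$, put
\[P_C=\sum_{r:\mu_r\in C}F_r.\]
The non-zero $P_C$ are the spectral idempotents of $U(2\pi)$. Hence, as in \cite{Fund}, they commute with $D_K$ whenever $K$ is periodic at time $2\pi$.

We can now state our main theorem.

\begin{theorem}[Characterization of LaFR on sets]\label{thm:char}
Let $K$ be a nontrivial set of vertices in a connected graph on $n$ vertices. The following are equivalent.
\begin{enumerate}[(a)]
\item $K$ has LaFR at some time.
\item $\Delta(D_K)\subseteq\ZZ$.
\item $p_1(\ad)(D_K)=0$.
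\end{enumerate}
Suppose these hold, and let $g=\gcd\Delta(D_K)$.
\begin{enumerate}[(i)]
\item We have $1\le g\le n$, and $K$ has LaFR at time $\tau$ if and only if $\tau$ is an integer multiple of $2\pi/g$. A positive integer $h$ divides $g$ if and only if $p_h(\ad)(D_K)=0$.
\item $K$ has proper LaFR at some time if and only if $\Phi_a\not\subseteq g\ZZ$ for some $a\in K$. The earliest such time is then $2\pi/g$.
\item If $\abs{K}\ge2$ and $a\in K$, then every element of $\Phi_a$ has degree at most $\abs{K}-1$ over $\QQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ad}, each of (b) and (c) says that $K$ is periodic at time $2\pi$, and this implies (a). Conversely, suppose $K$ is periodic at time $\tau$. Then
\begin{equation}\label{eqn:fix}
U(\tau)\one_K=U(\tau)D_K\one=D_KU(\tau)\one=\one_K,
\end{equation}
so $\tau\in2\pi\QQ$ by Lemma \ref{lem:rational}. Since $\tau\Delta(D_K)\subseteq2\pi\ZZ$, the elements of $\Delta(D_K)$ are rational algebraic integers. This gives (b).

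As $F_rD_KF_0=\frac1nF_r\one_K\one^T$, we have $\Phi(\one_K)\subseteq\Delta(D_K)$. Hence $g$ divides a non-zero eigenvalue of $L$, and $1\le g\le n$. The rest of (i) follows from Lemma \ref{lem:ad}.

The block of $U(2\pi/g)$ indexed by $K$ is diagonal if and only if every vertex of $K$ is periodic at time $2\pi/g$. In that case, it is diagonal at all multiples of $2\pi/g$. This proves (ii).

For (iii), the matrices $P_CD_K$ are pairwise orthogonal projections whose sum $D_K$ has rank $\abs{K}$. So at most $\abs{K}$ cosets $C$ meet $\Phi_a$, and $\ZZ$ is one of them. Let $\mu\in\Phi_a$ have degree $d\ge2$. Its $d$ conjugates lie in $\Phi_a$ and are not integers. No two of them differ by a non-zero integer, because conjugate numbers have the same trace. Therefore $d+1\le\abs{K}$.
\end{proof}

For two vertices $a$ and $b$, write $\Phi^{\pm}=\Phi(e_a\pm e_b)$. The two vertices are \textsl{strongly cospectral} if $F_re_a=\pm F_re_b$ for every $r$, or equivalently, if $\Phi^+$ and $\Phi^-$ are disjoint. When $K=\{a,b\}$, Theorem \ref{thm:char} reduces to the characterization in \cite{LaFR}.

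\begin{corollary}[\cite{LaFR}]\label{cor:pair}
Let $n\ge3$. Proper LaFR occurs on $\{a,b\}$ if and only if, for some integer $h$, we have $\Phi^+\subseteq h\ZZ$ and $\Phi^-$ lies in one non-zero residue class modulo $h$. In this case we may take $h=g$, and $a$ and $b$ are periodic and strongly cospectral.
\end{corollary}
\begin{proof}
Suppose the revival is proper. By \eqref{eqn:fix}, $U(2\pi/g)$ fixes $e_a+e_b$, so it multiplies $e_a-e_b$ by a scalar, which is not $1$. By Theorem \ref{thm:char}(iii), $\Phi^-\subseteq\ZZ$. This gives the condition with $h=g$. Conversely, the condition implies that $e_a+e_b$ and $e_a-e_b$ are eigenvectors of $U(2\pi/h)$ with different eigenvalues.
\end{proof}

\section{The degree bound is optimal}
In this section, we show that Theorem \ref{thm:char}(iii) cannot be improved for any size of $K$. We use two classical results. By Hilbert's irreducibility theorem, an irreducible polynomial in $\QQ[z,T]$ that is monic in $z$ stays irreducible for some rational value of $T$. By Siegel's theorem \cite{Siegel}, a totally positive element of a number field is a sum of four squares in that field.

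\begin{lemma}\label{lem:theta}
For $k\ge2$, there is a rational symmetric $k\times k$ matrix $\Theta$ with $\Theta\one=0$ whose characteristic polynomial on $\one^\perp$ is irreducible over $\QQ$ and has all its roots in $[-\frac12,\frac12]$.
\end{lemma}
\begin{proof}
Let $x=e_1-e_2$. The eigenvalues of $L(P_k)$ are simple. An eigenvector with non-zero eigenvalue that is orthogonal to $x$ would vanish on the first two vertices of the path, and hence everywhere. So the characteristic polynomial of $L(P_k)+Txx^T$ on $\one^\perp$ is $f_1(z)-Tf_2(z)$ with $f_1$ and $f_2$ coprime, and it is irreducible in $\QQ[z,T]$. Now choose $T$ by Hilbert's theorem, and scale the matrix by a small positive rational number.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $k\ge2$, there is a connected graph with a nontrivial periodic set $K$ of size $k$ such that, for some $a\in K$, the support $\Phi_a$ contains an eigenvalue of degree exactly $k-1$.
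\end{theorem}
\begin{proof}
Let $\Theta$ be as in Lemma \ref{lem:theta}, indexed by $K$, and let $\Lambda$ be the set of its eigenvalues on $\one^\perp$. Define
\[\alpha(t)=t^3-t,\qquad\gamma(t)=4t-t^3,\qquad\eta(t)=3-3t^2+\alpha(t)\gamma(t).\]
Expanding both sides shows that
\begin{equation}\label{eqn:cubic}
z\big((z-\alpha)(z-\gamma)-\eta\big)-(z-\gamma)=(z-t)(z-t-2)(z-t+2).
\end{equation}
On $[-\frac12,\frac12]$ we have $\eta(t)\ge3-7t^2>0$. By Siegel's theorem, there are $q_1,\dots,q_4\in\QQ[t]$ such that $\eta=q_1^2+\dots+q_4^2$ on $\Lambda$. Set
\[q=2(q_1,\dots,q_4,-q_1,\dots,-q_4)^T,\qquad
M(t)=\gamma I+\frac{\alpha-\gamma}{8}J+\frac{q\one^T+\one q^T}{8}.\]
Thus $M(t)$ is a symmetric $8\times8$ matrix over $\QQ[t]$. At each point of $\Lambda$ we have $\one^Tq=0$ and $q^Tq=8\eta$, so
\begin{equation}\label{eqn:M}
M\one=\alpha\one+q,\qquad Mq=\eta\one+\gamma q.
\end{equation}
Let $N$ be the matrix indexed by $K\times\{1,\dots,8\}$ whose $(j,j')$-block is $M_{jj'}(\Theta)(I-\frac1kJ)$. It is rational and symmetric, and $N\one=0$. If $y\perp\one$ and $\Theta y=\lambda y$, then $N(y\otimes x)=y\otimes M(\lambda)x$ for all $x\in\RR^8$.

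Choose a large positive multiple $\sigma$ of $8k$ such that $\sigma N$ is an integer matrix. Put $s=\sigma^2$ and $m=s/8$, and let
\[R=(s-8k)\Big(I-\frac1{8k}J\Big)+\sigma N.\]
The rows of $R$ sum to zero. Its off-diagonal entries are integers of the form $-m/k+O(\sigma)$, so they lie in $[-m,-1]$ when $\sigma$ is large.

We now build the graph. Its vertex set consists of $K$, cells $V_{u,j}$ of size $m$ for $(u,j)\in K\times\{1,\dots,8\}$, and a set $Z$ of size $k(8k-1)$. The edges are as follows.
\begin{enumerate}[(1)]
\item Each $u\in K$ is adjacent to all of $V_{u,1},\dots,V_{u,8}$.
\item Between distinct cells $V_{u,j}$ and $V_{u',j'}$ there is a regular bipartite graph of degree $-R_{(u,j),(u',j')}$.
\item The set $Z$ and every cell are each split into $k$ equal parts, and the $\ell$-th part of $Z$ is joined completely to the $\ell$-th part of every cell.
\end{enumerate}
This graph is connected. On the vectors that are constant on $K$, on the union of the cells, and on $Z$, the matrix $L$ acts as
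\[\pmat{s&-s&0\\-1&8k&1-8k\\0&-s&s},\]
which has eigenvalues $0$, $s$ and $s+8k$. Hence $U(2\pi)\one_K=\one_K$.

Next, fix $\lambda\in\Lambda$ and a $\lambda$-eigenvector $y\perp\one$ of $\Theta$. For $p\in\RR$ and $x\in\RR^8$, let $[p,x]$ be the vector equal to $py_u$ at $u$, to $x_jy_u$ on $V_{u,j}$, and to $0$ on $Z$. Since the entries of $y$ sum to zero,
\[(L-sI)[p,x]=[-m\one^Tx,\ \sigma M(\lambda)x-p\one].\]
Let $w_0=[1,0]$, $w_1=[0,\one/\sigma]$ and $w_2=[0,q(\lambda)/\sigma]$. These are linearly independent, and by \eqref{eqn:M} the matrix $(L-sI)/\sigma$ acts on them by
\[w_0\mapsto-w_1,\qquad w_1\mapsto-w_0+\alpha(\lambda)w_1+w_2,\qquad w_2\mapsto\eta(\lambda)w_1+\gamma(\lambda)w_2.\]
The characteristic polynomial of this map is \eqref{eqn:cubic} with $t=\lambda$. Therefore
\[\Phi(w_0)\subseteq\{s+\sigma\lambda,\ s+\sigma\lambda\pm2\sigma\},\]
and $U(2\pi)w_0=e^{2\pi i\sigma\lambda}w_0$. As $\lambda$ ranges over $\Lambda$, the vectors $w_0$ together with $\one_K$ span the vectors supported on $K$. So $K$ is periodic at time $2\pi$. Finally, each element of $\Phi(w_0)$ has degree $k-1$ and lies in $\Phi_a$ for some $a\in K$.
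\end{proof}

\section{Finding all periodic sets in polynomial time}
For pairs, one can test the candidates one at a time. Now there are exponentially many candidates, and the entries of $U(\tau)$ may be transcendental. The linearity of Lemma \ref{lem:ad}(ii) overcomes both difficulties.

\begin{theorem}\label{thm:poly}
If $\tau=2\pi j/h$ with $j$ and $h$ coprime positive integers and $h\le n$, then $\Pi(\tau)=\Pi(2\pi/h)$. For every other $\tau>0$, we have $\Pi(\tau)=\{V\}$. The $n$ partitions $\Pi(2\pi/h)$ can be computed in deterministic polynomial time.

In particular, we can decide in polynomial time whether some nontrivial set has proper LaFR, and find the earliest time at which one does.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:char}(i), a nontrivial set can only be periodic at a time $2\pi j/h$ as in the statement, and a periodic set is periodic at that time if and only if $h$ divides $g$. This proves the first two claims.

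Fix $h$. A matrix $\diag(x)$ commutes with $U(2\pi/h)$ if and only if $x$ is constant on each cell of $\Pi(2\pi/h)$. By Lemma \ref{lem:ad}, these vectors $x$ form the kernel of the linear map
\[x\mapsto p_h(\ad)(\diag(x)).\]
This map has an $n^2\times n$ integer matrix. We compute each column by applying at most $2n+1$ maps $\ad-jh$, each of norm at most $2n$, so all numbers that arise have $O(n\log n)$ bits. Gaussian elimination then gives a basis of the kernel in polynomial time. Two vertices lie in the same cell if and only if every basis vector takes the same value on them.

Finally, some nontrivial set has proper LaFR at time $2\pi/h$ if and only if $\Pi(2\pi/h)$ has more than one cell and fewer than $n$ cells. The largest such $h$ gives the earliest time.
\end{proof}

The algorithm adapts to the walk $\exp(itA)$ given by the adjacency matrix. By \cite[Sec.~3]{Fund}, for a nontrivial periodic set $K$ there is a square-free integer $\Delta$ such that the eigenvalue differences in the support of $D_K$ lie in $\sqrt\Delta\,\ZZ$. These differences are less than $2n$ in absolute value, and not all zero, so the minimum period is $2\pi/\sqrt h$ for an integer $h\le4n^2$. For each such $h$, we repeat the proof with $\ad(M)=AM-MA$ and the integer polynomial $z\prod_{j=1}^{2n}(z^2-j^2h)$.

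\section{Laplacian fractional revival on joins}
By Theorem \ref{thm:char}, no nontrivial set is periodic before time $2\pi/n$. We first describe what happens at that time. For pairs, the next theorem says that $X$ is a double cone, which was shown in \cite{LaFR} using the same formula for the complement.

\begin{theorem}\label{thm:earliest}
The cells of $\Pi(2\pi/n)$ are the components of $\comp{X}$. If $X$ is a join, then $\Pi(\tau)=\{V\}$ unless $\tau$ is a multiple of $2\pi/n$.
\end{theorem}
\begin{proof}
The complement has Laplacian matrix $\comp{L}=nI-J-L$, so
\begin{equation}\label{eqn:comp}
U(\tau)=e^{in\tau}\exp(-i\tau\comp{L})+\frac{1-e^{in\tau}}{n}J.
\end{equation}
Thus each component of $\comp{X}$ is periodic at time $2\pi/n$. Conversely, let $K$ be a nontrivial set that is periodic at that time. By \eqref{eqn:fix}, $\Phi(\one_K)=\{0,n\}$, so $L\one_K=n\one_K-\abs{K}\one$. Hence each vertex outside $K$ has $\abs{K}$ neighbors in $K$, and $K$ is a union of components of $\comp{X}$.

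If $X$ is a join and $e^{in\tau}\ne1$, then \eqref{eqn:comp} gives $U(\tau)_{uv}\ne0$ whenever $u$ and $v$ are in different components of $\comp{X}$. So $\Pi(\tau)=\{V\}$.
\end{proof}

When $n$ is prime, joins are the only source of LaFR.

\begin{theorem}\label{thm:prime}
Suppose $n$ is prime. Then $X$ has a nontrivial periodic set if and only if it is a join, and every such set has $g\in\{1,n\}$. Some nontrivial set has proper LaFR if and only if $X$ is a join other than $K_n$.
\end{theorem}
\begin{proof}
Let $K$ be a nontrivial periodic set. Then $\Phi(\one_K)\subseteq g\ZZ$. Taking products over the non-zero elements $\mu$ of $\Phi(\one_K)$, we get
\[\prod_\mu(\mu I-L)\,\one_K=\frac{\abs{K}}{n}\Big(\prod_\mu\mu\Big)\one.\]
The left side is an integer vector, so $n$ divides some $\mu$. Hence $\mu=n$. It follows that $X$ is a join and $g$ divides $n$. The remaining claims follow from Theorem \ref{thm:earliest}, as $U(2\pi/n)=I$ for $K_n$.
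\end{proof}

\section{Cut vertices}
Our results on trees come from the interplay between integrality and the eigenvalues in $(0,1)$. The eigenvectors in the next lemma come from the theory of Perron components; see Fiedler \cite{Fiedler} and Kirkland and Fallat \cite{KF}. Osborne and Houck \cite{OH} used a similar argument for peak state transfer on trees of diameter at most four.

\begin{lemma}\label{lem:cut}
Let $v$ be a cut vertex that is not dominating.
\begin{enumerate}[(i)]
\item If $v$ is periodic, then $\theta_Q$ has the same value $\theta<1$ for all components $Q$ of $X\setminus v$, and no other vertex is periodic.
\item If $v$ is not periodic, then all periodic vertices lie in one component of $X\setminus v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be the minimum of the $\theta_Q$. By Lemma \ref{lem:perron}, $0<\theta<1$. Note that an eigenvector with eigenvalue in $(0,1)$ vanishes at every periodic vertex.

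If two components $Q$ and $Q'$ have $\theta_Q=\theta_{Q'}=\theta$, then $c_{Q'}\varphi_Q-c_Q\varphi_{Q'}$ is an eigenvector of $L$ with eigenvalue $\theta$. So no vertex of $Q\cup Q'$ is periodic.

Now suppose $\theta_Q>\theta$. We claim that no vertex of $Q\cup\{v\}$ is periodic. Let $\sum_\nu\nu E_\nu$ be the spectral decomposition of the matrix $M$ obtained from $L$ by deleting row and column $v$. Let $b$ be the characteristic vector of the neighbors of $v$, and define
\[f(z)=\deg(v)-z-\sum_\nu\frac{b^TE_\nu b}{\nu-z},\]
where the sum is over those $\nu$ with $E_\nu b\ne0$. Both $\theta$ and $\theta_Q$ are poles of $f$. Between $\theta$ and the next pole, $f$ decreases from $+\infty$ to $-\infty$, so it has a zero $\lambda$ there, and $\theta<\lambda<\theta_Q\le1$. Let $x$ be equal to $1$ at $v$, and to $\sum_\nu E_\nu b/(\nu-\lambda)$ elsewhere. Then $Lx=\lambda x$. The restriction of $x$ to $Q$ is $(L[Q]-\lambda I)^{-1}$ applied to the restriction of $b$. This inverse has positive entries because $\lambda<\theta_Q$. So $x$ is positive on $Q\cup\{v\}$, which proves the claim.

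Together, these two observations give (i) and (ii).
\end{proof}

The vertices of a larger periodic set need not be periodic, so Lemma \ref{lem:cut} does not apply to them. The next theorem produces a periodic vertex by considering all conjugates of an eigenvalue at once.

\begin{theorem}\label{thm:single}
Let $K$ be a nontrivial periodic set. Suppose some component $Q$ of $X[K]$ has exactly one neighbor $v$ outside $K$. Then $v$ is periodic. Moreover, either $K=V\setminus\{v\}$ or $v$ is dominating.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:char}, $K$ is periodic at time $2\pi$, so each $P_C$ commutes with $D_K$. Also, $Q$ is a component of $X\setminus v$.

Let $C$ be a coset with $P_Ce_v\ne0$, and put $y=P_C\varphi_Q$. By Lemma \ref{lem:perron},
\[Ly=\theta_Qy-c_QP_Ce_v.\]
In particular, $y\ne0$. Now $y$ is supported on $K$, while $P_Ce_v$ vanishes on $K$. Hence $y^TLy=\theta_Qy^Ty$. Since $y$ is in the range of $P_C$, we conclude that
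\begin{equation}\label{eqn:low}
\text{if $C$ meets $\Phi_v$, then the least eigenvalue of $L$ in $C$ is at most $1$.}
\end{equation}

Suppose $\mu\in\Phi_v$ is irrational, and let $\lambda$ be the least eigenvalue of $L$ in $\mu+\ZZ$. An automorphism $\Psi$ of $\comp{\QQ}$ maps the eigenvalues in $\mu+\ZZ$ onto those in $\Psi(\mu)+\ZZ$, and preserves their differences. So $\Psi(\lambda)$ is the least eigenvalue in $\Psi(\mu)+\ZZ$. As $\Psi(\mu)\in\Phi_v$, it follows from \eqref{eqn:low} that $0<\Psi(\lambda)<1$. This holds for every $\Psi$, so the norm of the algebraic integer $\lambda$ lies in $(0,1)$, which is impossible. Therefore $\Phi_v\subseteq\ZZ$, and $v$ is periodic.

For the second statement, assume that $v$ is not dominating and that there is a vertex $w\notin K\cup\{v\}$. Then $v$ is a cut vertex. By Lemma \ref{lem:cut}, every component $Q'$ of $X\setminus v$ has $\theta_{Q'}=\theta$, where $0<\theta<1$. Let $W$ be the range of $P_\ZZ$. It contains $\one$, and it is invariant under $L$, $D_K$ and $D_{\{v\}}$. Hence it is invariant under the spectral idempotents of
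\[M=(I-D_{\{v\}})L(I-D_{\{v\}})\quad\text{and}\quad N=D_KLD_K.\]
So the projections $x$ and $x'$ of $\one$ onto the $\theta$-eigenspaces of $M$ and $N$, respectively, both lie in $W$.

The vector $x$ is a positive combination of all the $\varphi_{Q'}$, so $x_v=0$ and $x_w>0$. The vector $x'$ is supported on $K$, and it is non-zero because $N\varphi_Q=\theta\varphi_Q$. Thus $x$ and $x'$ are linearly independent. Further, $x'^TMx'=x'^TNx'=\theta x'^Tx'$, and $\theta$ is the least eigenvalue of $M$ on $e_v^\perp$, so $Mx'=\theta x'$. It follows that $z^TLz=\theta z^Tz$ for every $z$ in the span of $x$ and $x'$. This span contains a non-zero vector orthogonal to $\one$. However, the eigenvalues of $L$ on $W\cap\one^\perp$ are positive integers, which contradicts $\theta<1$.
\end{proof}

\begin{corollary}\label{cor:bridge}
Suppose $X$ has no dominating vertex. Let $K$ be a nontrivial periodic set such that every edge leaving $K$ is a bridge. Then $K$ or $V\setminus K$ is a single vertex.
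\end{corollary}
\begin{proof}
Contracting each component of $X[K]$ and of $X[V\setminus K]$ gives a tree with at least two vertices. A leaf of this tree is a component that is left by exactly one edge. Since both $K$ and $V\setminus K$ are periodic, Theorem \ref{thm:single} applies to one of them.
\end{proof}

\section{Laplacian fractional revival on trees and cacti}
We first determine the periodic sets of a tree.

\begin{theorem}\label{thm:tree}
Let $X$ be a tree on $n\ge3$ vertices.
\begin{enumerate}[(i)]
\item If $X$ is not a star, then it has at most one periodic vertex. If it has none, then it has no nontrivial periodic set. If $v$ is periodic, then the nontrivial periodic sets are $\{v\}$ and $V\setminus\{v\}$.
\item If $X$ is a star, then every set is periodic at the multiples of $2\pi$. At the other multiples of $2\pi/n$, the nontrivial periodic sets are the center and the set of leaves. At all other times there are none.
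\end{enumerate}
\end{theorem}
\begin{proof}
A tree that is not a star has no dominating vertex, and $n\ge4$. By Corollary \ref{cor:bridge}, each of its nontrivial periodic sets has size $1$ or $n-1$. Two periodic vertices would form a set of size $2$ that is periodic at time $2\pi$. This proves (i).

A star has integer eigenvalues, so $U(2\pi)=I$. Its complement is $K_1\cup K_{n-1}$. If $n\tau\in2\pi\ZZ$, then by \eqref{eqn:comp} the center is periodic, and the entry of $U(\tau)$ at two distinct leaves is $(1-e^{i\tau})/(n-1)$. Together with Theorem \ref{thm:earliest}, this gives (ii).
\end{proof}

The sets in (i) do occur, as the following special case of a family in \cite{OH} shows.

\begin{example}
For $s\ge2$, let the root of a tree have $s^2$ children, each of which has $s^2$ children that are leaves. The support of the root is $\{0,\,s^2-s+1,\,s^2+s+1\}$. So the root is periodic, and its complement has proper LaFR at time $2\pi$.
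\end{example}

For pairs, the absence of proper LaFR on trees is a special case of the following result.

\begin{theorem}\label{thm:cycle}
Suppose $X$ is neither $K_2$ nor $P_3$, and has proper LaFR on $\{a,b\}$. Then $a$ and $b$ lie on a common cycle, and neither of them is a cut vertex.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:pair}, $a$ and $b$ are periodic and strongly cospectral. So they have the same degree, and every eigenvector $x$ of $L$ satisfies $x_a=\pm x_b$.

Let $v$ be a cut vertex, and suppose $a$ and $b$ are not in a common component of $X\setminus v$. By Lemma \ref{lem:cut}, $v$ is dominating. If $v\in\{a,b\}$, then both $a$ and $b$ are dominating, and $X\setminus v$ is connected, a contradiction. So $a$ and $b$ lie in different components $Q$ and $Q'$ of $X\setminus v$.

As $v$ is dominating, any Laplacian eigenvector of $X\setminus v$ that is orthogonal to $\one$ extends by zero to an eigenvector of $L$. If $\abs{Q}\ge2$, there is such an eigenvector that is supported on $Q$ and non-zero at $a$. It vanishes at $b$, which is impossible. Hence $Q=\{a\}$, and likewise $Q'=\{b\}$. A third component $Q''$ would give the eigenvector $\abs{Q''}e_a-\one_{Q''}$, which is again impossible. So $X=P_3$, contrary to our assumption.

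Thus neither $a$ nor $b$ is a cut vertex, and no vertex separates them. If they are adjacent, then the edge $ab$ is not a bridge, since $n\ge3$. Otherwise, Menger's theorem gives a cycle through both.
\end{proof}

The graph itself may have cut vertices. For example, join $a$ and $b$ to five vertices, and attach four leaves to each of the five. Then $\Phi^+=\{0,3,9\}$ and $\Phi^-=\{5\}$, so proper LaFR occurs at time $2\pi/3$.

We need one more lemma. Its inequality is essentially the degree bound of \cite{LaFR}, which was applied there with $g\ge2$. For a related parity obstruction to adjacency perfect state transfer, see Kay \cite{Kay}.

\begin{lemma}\label{lem:three}
Let $n\ge3$, and suppose $X$ has proper LaFR on $\{a,b\}$. Then $g\ge3$. Moreover, if $\epsilon$ is the number of edges between $a$ and $b$, then
\[\deg(a)-\epsilon\ge\frac{g(n-2)}{n},\]
with equality only if $L(e_a+e_b)=g(e_a+e_b-\frac2n\one)$.
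\end{lemma}
\begin{proof}
Let $x=e_a+e_b$. By Corollary \ref{cor:pair}, $g\ne1$. Suppose $g=2$. Then $\Phi^+$ consists of even integers and $\Phi^-$ of odd integers. The matrix $\prod_{\mu\in\Phi^\pm}(L-\mu I)$ annihilates $e_a\pm e_b$, and $e_a-e_b\equiv x\pmod2$. So, modulo $2$, the vector $x$ is annihilated both by a power of $L$ and by a power of $L+I$. As $z$ and $z+1$ are coprime over $\ZZ_2$, we get $x\equiv0\pmod2$, which is false.

The non-zero elements of $\Phi^+$ are at least $g$. Hence
\[2\deg(a)-2\epsilon=x^TLx\ge g\Big\lVert x-\frac2n\one\Big\rVert^2=g\Big(2-\frac4n\Big),\]
and equality forces $x-\frac2n\one$ to be an eigenvector with eigenvalue $g$.
\end{proof}

A \textsl{cactus} is a connected graph in which each edge lies on at most one cycle. Cacti include all trees and all unicyclic graphs. For adjacency perfect state transfer on such graphs, see Song \cite{Song}.

\begin{theorem}\label{thm:cactus}
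A cactus has proper LaFR on a pair of vertices if and only if it is $K_2$, $P_3$, $C_4$ or $C_6$.
\end{theorem}
\begin{proof}
These four graphs are among the examples in \cite{LaFR}, with proper LaFR between diametrically opposite vertices at times $\pi/2$, $2\pi/3$, $\pi/2$ and $2\pi/3$, respectively.

Conversely, let $X$ be a cactus other than $K_2$ and $P_3$ with proper LaFR on $\{a,b\}$. By Theorem \ref{thm:cycle}, $a$ and $b$ lie on a common cycle and are not cut vertices, so both have degree two. Lemma \ref{lem:three} gives
\[2-\epsilon\ge\frac{g(n-2)}{n}\ge\frac{3(n-2)}{n}.\]
If $\epsilon=1$, then $X=K_3$, which is excluded by Theorem \ref{thm:prime}. So $\epsilon=0$, the cycle has length at least four, and $n\le6$. Note that a cycle in a cactus has no chord.

If $n=4$, then $X=C_4$. If $n=5$, then $g=5$ by Theorem \ref{thm:prime}, and the inequality fails. If $n=6$, then $g=3$ and equality holds, so $L(e_a+e_b)=3(e_a+e_b)-\one$. Each of the other four vertices is therefore adjacent to $a$ or $b$, and so lies on the cycle. Hence $X=C_6$.
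\end{proof}

\end{document}
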